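\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Til}[1]{{\widetilde{#1}}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title{Real blow-ups along projective towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Mikhalkin, any two closed connected smooth manifolds of the
same dimension are joined by a chain of real blow-ups and blow-downs. We
prove that in each dimension finitely many types of blow-up suffice. The
centers may be taken to be iterated projectivizations of sums of line
bundles, embedded with normal bundle a sum of line bundles. In particular,
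they are all real loci of smooth projective toric varieties.

More precisely, the blow-up along an arbitrary center factors into such
moves within any neighborhood of that center. We also show that the size of
any sufficient list of moves grows faster than every power of the dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}\label{history}
J.~Nash asked whether every closed connected smooth manifold is the real
locus of a rational variety (\cite{Nash}). For nonsingular projective
varieties the answer is negative, by results of A.~Comessatti in
dimension~$2$ (\cite{Com}) and of J.~Koll\'ar in dimension~$3$
(\cite{Kol1}). The question has a counterpart in differential topology,
known as the topological Nash conjecture. If $B$ is a closed submanifold of
$M$, with normal bundle $N$, the blow-up
\[
\pi:\Bl_BM\to M
\]
replaces $B$ by the bundle $P(N)$ of real lines in $N$. One asks whether
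this operation and its inverse lead from the sphere to every closed
connected manifold. This was proved in dimension~$3$ by S.~Akbulut and
H.~King (\cite{AK}) and by R.~Benedetti and A.~Marin (\cite{BM}), and in
general by G.~Mikhalkin.

\begin{theorem}[\cite{Mik}]\label{mik}
Any two closed connected smooth manifolds of the same dimension are joined,
up to diffeomorphism, by a finite sequence of blow-ups and blow-downs along
closed smooth submanifolds.
\end{theorem}

\subsection{}\label{question}
As a local operation, a blow-up is determined by the isomorphism class of
the pair $(B,N)$, which we call its {\em type.\/} In dimension at most~$3$
the only connected centers that change the manifold are points and circles.
So there are finitely many types, and the centers are themselves rational.
Koll\'ar used this to realize every closed connected $3$-manifold on a
non-projective rational threefold, by approximating circles with rational
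curves (\cite{Kol2}).

From dimension~$4$ on there are infinitely many types, and
Theorem~\ref{mik} allows all of them. It builds $n$-manifolds out of
arbitrary manifolds of lower dimension, carrying arbitrary vector bundles.
Two questions arise. Do finitely many types suffice in each dimension? Can
the centers be chosen among the real loci of nonsingular projective
rational varieties? We have not seen these questions stated in print. We
answer both affirmatively, in every dimension.

\subsection{}\label{defs}
All manifolds and bundles are smooth and real. Ambient manifolds are
compact and may have boundary. A {\em center\/} is a closed connected
submanifold of positive codimension, contained in the interior. Blowing up
a center of codimension~$1$ changes nothing. We write $\cO(-1)$ for the
tautological line bundle of a projective bundle. For a hypersurface $D$, we
write $\cO(D)$ for the line bundle with a section vanishing transversally
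along $D$. The square of a real line bundle is trivial. Pull-backs are
often omitted from the notation.

A vector bundle is {\em split\/} if it is a direct sum of line bundles.
{\em Towers\/} are defined recursively: a point is a tower, and so is
$P(W)$ whenever $W$ is a nonzero split bundle on a tower. A center is
{\em elementary\/} if it is diffeomorphic to a tower and its normal bundle
is split. An {\em elementary move\/} is the blow-up along an elementary
center, or its inverse.

We write $M\sim M'$ if $M$ and $M'$ are joined by a finite sequence of
elementary moves and diffeomorphisms. When there is a boundary, the two
manifolds will always coincide near it, and we require the sequence to
induce the identity there. A center $B\subseteq M$ is {\em removable\/} if
$M\sim\Bl_BM$.

We first keep the condition on the normal bundle, and drop the condition on
the center.

\begin{lemma}\label{splitlem}
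Every center with split normal bundle is removable.
\end{lemma}

\subsection{}
The condition on the normal bundle can be dropped as well.

\begin{theorem}\label{main}
\begin{enumerate}
\item Every center is removable.
\item Any two closed connected manifolds of the same dimension are joined,
up to diffeomorphism, by a finite sequence of elementary moves.
\end{enumerate}
\end{theorem}

In (1) we may take $M$ to be a closed tubular neighborhood of the center.
Thus the moves that factor a given blow-up can be confined to any
neighborhood of its center.

The statement is special to the real case. Blowing up a complex tower does
not change the odd Betti numbers, so the blow-up of $\mathbb{CP}^3$ along a
curve of positive genus has no factorization of the analogous kind.

\subsection{The list of moves}\label{list}
The {\em height\/} of a tower is the number of its stages with
positive-dimensional fibers. A tower of height $h$ carries exactly $2^h$
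line bundles, namely the products of its tautological bundles. This follows
from the projective bundle formula in mod~$2$ cohomology. Hence there are
finitely many elementary types in each dimension.

It also follows that the total space of a split bundle on a tower is the
real locus of a smooth toric variety. The zero section is the real locus of
a projective invariant subvariety. So each elementary move is modeled on a
toric blow-up, and Theorem~\ref{main} answers both questions of
\S\ref{question}.

For example, the towers of dimension at most~$2$ are the point, the circle,
the projective plane, the torus and the Klein bottle. These five centers,
with split normal bundles, suffice to join any two closed connected
$4$-manifolds.

\subsection{}
The list cannot be short. Let $\mathfrak N_n$ be the unoriented bordism
group. The following observation is not used in the rest of the paper.

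\begin{lemma}\label{lower}
Let $n\ge 2$, and let $\mathcal L$ be a set of types $(B,N)$ that suffices
to join any two closed connected $n$-manifolds. Then $\mathcal L$ has at
least $\dim\mathfrak N_n$ elements, and it contains a type with $\rk N=2$.
\end{lemma}

\begin{proof}
The manifold $P(N\oplus\Rbb)$ is the union of the disk bundle of $N$ and of
its blow-up along the zero section. Glue $M\times[0,1]$ to
$P(N\oplus\Rbb)\times[0,1]$ along the copies of the disk bundle at
level~$1$. The resulting bordism shows that
\[
[\Bl_BM]=[M]+[P(N\oplus\Rbb)]\quad.
\]
Every class in $\mathfrak N_n$ contains a connected manifold. Hence the
classes $[P(N\oplus\Rbb)]$, for $(B,N)\in\mathcal L$, span $\mathfrak N_n$.

If $\rk N\ne2$, the fibers of $\pi$ are connected and have no rational
cohomology in degree~$1$. By the Leray spectral sequence, the blow-up then
preserves the first Betti number. So a type with $\rk N=2$ is needed to
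join the sphere to the torus.
\end{proof}

By Thom's theorem (\cite{Thom}), $\dim\mathfrak N_n$ is the number of
partitions of $n$ with no part of the form $2^i-1$. This grows faster than
every power of $n$. On the other hand, an elementary type of height at most
$h$ is determined by the multiplicities of at most $2^h$ line bundles in
each of $h+1$ split bundles. So there are at most $(n+1)^{(h+1)2^h}$ such
types. Therefore Theorem~\ref{main} fails for large $n$ if the heights are
bounded independently of $n$. In particular, projective spaces with split
normal bundle do not suffice.

\subsection{}
The proof applies the theorem to the center itself. By induction on the
dimension, a center is joined to a projective space by elementary moves,
and we extend these moves to the ambient manifold. A blow-up of the center
extends at once. A blow-down extends to an ambient flip, provided that
every summand of the normal bundle is nontrivial on the contracted fibers.
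The main point is that this can always be arranged. One blows up an
auxiliary tower that meets the center with excess intersection, and this
twists exactly the excess part of the normal bundle.

The local ingredients have well-known algebraic counterparts. For the normal
bundle of a proper transform see \cite{Ful}, B.6.10, in the case of nested
centers, and \cite{Alu}, \S4, for its Chern classes in the case of excess
intersection. Lemma~\ref{normal} is a real version of the latter formula,
at the level of bundles. Blowing up two intersecting centers in different
orders goes back to Hironaka's example (\cite{Hir}). Splitting a vector
bundle by blow-ups is also classical; see \cite{Kle}.

\subsection{}
Our results concern smooth manifolds. Each elementary move has an algebraic
local model, but we do not show that a sequence of moves can be carried out
on a real algebraic variety. In particular, we do not extend the theorem of
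\cite{Kol2} to higher dimension. We use Theorem~\ref{mik}, and give no new
proof of it.

\section{Proof of Lemma~\ref{splitlem}}\label{proofsplit}

\subsection{}
Lemma~\ref{splitlem} and Theorem~\ref{main} are proved together, by
induction on the dimension $n$ of the ambient manifold. There is nothing to
prove for $n=0$. In this section we assume Theorem~\ref{main}~(2) in
dimensions less than $n$, and deduce Lemma~\ref{splitlem} in dimension $n$.
In \S\ref{proofmain} we deduce Theorem~\ref{main} in dimension $n$.

A diffeomorphism of pairs lifts to a diffeomorphism of the blow-ups, so we
may compute in any tubular neighborhood. We will describe the blow-up of a
vector bundle along its zero section by writing $v=ev'$. Here $e\in\Rbb$
and $v'\ne0$, and $(v',e)$ is identified with $(sv',s^{-1}e)$ for
$s\in\Rbb^*$. The exceptional divisor is $\{e=0\}$.

\subsection{Nested centers}
Let $B\subseteq M$ be a center with normal bundle $N$, and let
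$C\subseteq B$ be a center with normal bundle $X$ in $B$. Let
$\Til B\subseteq\Bl_CM$ be the proper transform of $B$. It is a copy of
$\Bl_CB$, and we denote its exceptional divisor by $D$. Let
$\pi:\Bl_BM\to M$ be the blow-up map.

\begin{lemma}\label{nested}
With notation as above,
\[
\Bl_{\Til B}\Bl_CM\cong\Bl_{\pi^{-1}(C)}\Bl_BM
\]
over $M$. The normal bundle of $\Til B$ is $N\otimes\cO(D)$, and the normal
bundle of $\pi^{-1}(C)=P(N|_C)$ is $X\oplus\cO(-1)$.

If $C$ is a tower and $X$, $N|_C$ are split, then $B$ is removable in $M$
if and only if $\Til B$ is removable in $\Bl_CM$.
\end{lemma}

\begin{proof}
Over the complement of $C$, both sides are the blow-up along $B$. Identify
a neighborhood of $C$ with $X\oplus N|_C$, with coordinates $(x,z)$, so
that $B=\{z=0\}$. On the left we first put $(x,z)=e(x',z'')$. Then
$\Til B=\{z''=0\}$, and we put $z''=fz'$. On the right we first put
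$z=gz'$. Then $\pi^{-1}(C)=\{x=0,\ g=0\}$, and we put $(x,g)=e(x',f)$. In
both cases we obtain the quotient of
\[
\{(x',z',e,f)\ :\ z'\ne0,\ (x',f)\ne0\}
\]
by the action
$(s,t)\cdot(x',z',e,f)=(sx',stz',s^{-1}e,t^{-1}f)$ of $(\Rbb^*)^2$.

The differential of $\Bl_CM\to M$ maps the normal bundle of $\Til B$ to
$N$. This map is an isomorphism off $D$, and near $D$ it is
$z''\mapsto ez''$. This gives the first normal bundle. The second is read
from the coordinates $x\in X$ and $gz'\in\cO(-1)$.

Under the last hypotheses, $C\subseteq M$ and
$\pi^{-1}(C)\subseteq\Bl_BM$ are elementary. Hence $M\sim\Bl_CM$ and
$\Bl_BM\sim\Bl_{\Til B}\Bl_CM$, and the last assertion follows.
\end{proof}

\subsection{Flips}\label{flips}
Let $W_+$, $W_-$ be nonzero split bundles on a tower $T$. Let $\Rbb^*$ act
on $W_+\oplus W_-$ by $s\cdot(w_+,w_-)=(sw_+,s^{-1}w_-)$, and set
\[
U_+=\{w_+\ne0\}/\Rbb^*\quad,\quad U_-=\{w_-\ne0\}/\Rbb^*\quad.
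\]
Then $U_\pm$ is the total space of the split bundle $W_\mp\otimes\cO(-1)$
on the tower $P(W_\pm)$. The complements of the zero sections in $U_+$ and
$U_-$ coincide. So do the blow-ups along the zero sections: both are the
total space of the product of the two tautological line bundles on
$P(W_+)\times_TP(W_-)$.

Thus, if $U_+$ is an open subset of the interior of $M$, we may replace it
by $U_-$. We call the resulting manifold $M_0$ the {\em flip\/} of $M$. It
satisfies
\[
\Bl_{P(W_+)}M=\Bl_{P(W_-)}M_0\quad,
\]
and in particular $M\sim M_0$.

We will also use the following remark. Let $\lambda$ be a line bundle and
$A$ a nonzero split bundle on a tower. Projection from the section
$P(\lambda)$ gives a diffeomorphism
\begin{equation*}
\tag{*}
\Bl_{P(\lambda)}P(\lambda\oplus A)\cong P(\lambda\oplus\cO(-1))\quad,
\end{equation*}
where the right-hand side is a bundle over $P(A)$. So this blow-up is again
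a tower.

\subsection{}
The next statement lets us twist any chosen summands of a normal bundle.
Its proof is given in \S\ref{twisting}, and does not use the induction
hypothesis.

\begin{claim}\label{twist}
Let $B\subseteq M$ be a center with normal bundle $N'\oplus N''$, where
$N'$ and $N''$ are split. Let $F\subseteq B$ be a hypersurface that is a
tower. Then $B$ embeds as a center in a manifold $M_1$ with normal bundle
\[
(N'\otimes\cO(F))\oplus N''\quad,
\]
in such a way that $B$ is removable in $M$ if and only if it is removable
in $M_1$.
\end{claim}

\subsection{}
Call a closed connected manifold of dimension less than $n$ {\em good\/} if
it is removable whenever it is embedded as a center, with split normal
bundle, in an $n$-manifold. Towers are good by definition.

\begin{lemma}\label{good}
Let $B$ be a closed connected manifold of dimension less than $n$, and let
$C\subseteq B$ be an elementary center. Then $B$ is good if and only if
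$\Bl_CB$ is good.
\end{lemma}

\begin{proof}
Let $W$ be the normal bundle of $C$ in $B$. We may assume $\rk W\ge2$.
Write $B'=\Bl_CB$, and let $F=P(W)$ be its exceptional divisor. It is a
tower, and $\cO(F)|_F=\cO(-1)$.

Assume that $B'$ is good, and let $B\subseteq M$ have split normal bundle.
By Lemma~\ref{nested}, its proper transform in $\Bl_CM$ is a copy of $B'$
with split normal bundle. This is removable, and hence so is $B$, by the
same lemma.

Conversely, assume that $B$ is good, and let $B'\subseteq M$ have normal
bundle $L_1\oplus\cdots\oplus L_c$. Every line bundle on $F$ is of the form
$\ell$ or $\ell\otimes\cO(-1)$, with $\ell$ pulled back from $C$. Apply
Claim~\ref{twist} to $B'$, taking for $N'$ the sum of those $L_j$ whose
restriction to $F$ is of the first form. This reduces us to the case in
which
\[
L_j|_F\cong\ell_j\otimes\cO(-1)\qquad\text{for all $j$.}
\]
Let $A=\ell_1\oplus\cdots\oplus\ell_c$, a split bundle on $C$.

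Identify a neighborhood of $B'$ in $M$ with the total space of
$\bigoplus L_j$, and a neighborhood of $C$ in $B$ with that of $W$. The
latter lifts to a neighborhood of $F$ in $B'$, over which each $L_j$ is
isomorphic to the pull-back of $L_j|_F$. These choices identify a
neighborhood of $F$ in $M$ with the manifold $U_+$ of \S\ref{flips}, for
\[
T=C\quad,\quad W_+=W\quad,\quad W_-=\Rbb\oplus A\quad.
\]
Write $(w,e,a)$ for the coordinates. Then $B'=\{a=0\}$, the summand $L_j$
is the direction of the $j$-th component of $a$, and the map $B'\to B$ is
$(w,e,0)\mapsto ew$.

Let $M_0$ be the flip of $M$. In $U_-$ the locus $\{a=0\}$ lies in the open
set $\{e\ne0\}$. The coordinates $(ew,a/e)$ identify this open set with the
total space of $W\oplus A$, and the locus $\{a=0\}$ with $W$. Therefore the
closure of $B'\smallsetminus F$ in $M_0$ is a copy of $B$. The
decomposition $\bigoplus L_j$ of its normal bundle over
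$B\smallsetminus C$ extends across $C$ as $\bigoplus\ell_j$. So the normal
bundle is split, and as $B$ is good,
\begin{equation*}
\tag{1}
M_0\sim\Bl_BM_0\quad.
\end{equation*}

Let $G=P(\Rbb\oplus A)$ be the zero section of $U_-$, and put
$M^+=\Bl_GM_0=\Bl_FM$. The proper transforms of $B$ and of $B'$ in $M^+$
coincide; call this center $B^+$. In the chart $W\oplus A$ the center $G$
is the subbundle $A$. So $B$ and $G$ meet transversally, along
$C=P(\Rbb)$. Over this chart, blowing up $B$ and $G$ in either order gives
the fiber product over $C$ of the blow-ups of $W$ and $A$ along their zero
sections. Hence
\[
\Bl_{B^+}M^+=\Bl_{\Til G}\Bl_BM_0\quad,
\]
where $\Til G=\Bl_CG$ is the proper transform of $G$. By (*), $\Til G$ is a
tower. By transversality its normal bundle is the pull-back of that of $G$,
which is split. Thus $G$ and $\Til G$ are elementary, and (1) gives
\[
M^+\sim M_0\sim\Bl_BM_0\sim\Bl_{B^+}M^+\quad.
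\]
So $B^+$ is removable in $M^+=\Bl_FM$. By Lemma~\ref{nested}, applied to
$F\subseteq B'\subseteq M$, the center $B'$ is removable in $M$.
\end{proof}

Now let $B$ be any closed connected manifold of dimension $b<n$. By the
induction hypothesis, $B$ is joined to the tower $\RP^b$ by elementary
moves. Applying Lemma~\ref{good} to each move shows that $B$ is good. This
proves Lemma~\ref{splitlem} in dimension $n$, granting
Claim~\ref{twist}.\hfill\qed

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\subsection{}
We split the normal bundle of a center $B$ by blowing up zero loci
$C\subseteq B$ of sections. Lemma~\ref{nested} then brings in the centers
$P(N|_C)$, whose dimension may exceed that of $B$. So we argue by induction
on the dimension of a manifold from which the normal bundle is pulled back,
up to twists by line bundles.

A {\em presentation\/} of a center $B$ with normal bundle $N$ consists of a
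smooth map $\varphi:B\to Q$ to a closed connected manifold, and an
isomorphism
\[
N\cong\bigoplus_j\varphi^*W_j\otimes L_j\quad,
\]
where the $W_j$ are nonzero vector bundles on $Q$ and the $L_j$ are line
bundles on $B$. We attach to it the pair
\[
(d,\delta)=\Big(\dim Q,\ \sum_j(\rk W_j-1)\Big)\quad.
\]
Every center has a presentation, with $\varphi$ the identity. We prove that
centers in $n$-manifolds are removable by induction on $(d,\delta)$, in the
lexicographic order. If $\delta=0$, then $N$ is split and
Lemma~\ref{splitlem} applies.

\subsection{}
Assume $\delta>0$, say $\rk W_1\ge2$. Choose a section $\sigma$ of $W_1$
transversal to the zero section. Its zero locus $Q'$ is either empty or of
dimension at most $d-2$, with normal bundle $W_1|_{Q'}$. A homotopy of
$\varphi$ does not change the pull-backs, so we may assume that $\varphi$
is transversal to $Q'$. Then $C=\varphi^{-1}(Q')$ is a disjoint union of
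finitely many centers $C_i$ in $B$, possibly none, with normal bundle
$\varphi^*W_1$.

The normal bundle of $C_i$ in $M$ is $\varphi^*W_1\oplus N|_{C_i}$. By
Lemma~\ref{nested}, the normal bundle of $P(N|_{C_i})$ in $\Bl_BM$ is
$\varphi^*W_1\oplus\cO(-1)$. Both centers map to a component of $Q'$, and
these maps give presentations over a manifold of dimension less than $d$.
By induction both are removable. They remain so after the other components
have been blown up, since their neighborhoods do not change. The
isomorphism of Lemma~\ref{nested} holds near each $C_i$, and we get
\begin{equation*}
\tag{2}
M\sim\Bl_CM\quad,\quad \Bl_BM\sim\Bl_{\Til B}\Bl_CM\quad,
\end{equation*}
where $\Til B=\Bl_CB$ is the proper transform of $B$.

\subsection{}
By transversality, $\varphi$ lifts to a smooth map
$\Til\varphi:\Til B\to\Til Q=\Bl_{Q'}Q$. The normal bundle of $\Til B$ is
\[
\bigoplus_j\Til\varphi^*W_j\otimes(L_j\otimes\cO(D))\quad,
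\]
where $D$ is the exceptional divisor of $\Til B$. Near the exceptional
divisor of $\Til Q$, the section $\sigma$ is the product of a local
equation of that divisor and a nowhere vanishing section. So the line
spanned by $\sigma$ extends to a line subbundle of $W_1$ on all of
$\Til Q$. Splitting off this subbundle gives a presentation of $\Til B$
with invariants $(d,\delta-1)$. Hence $\Til B$ is removable in $\Bl_CM$,
and (2) shows that $M\sim\Bl_BM$.

This proves part (1) of Theorem~\ref{main} in dimension $n$. For part (2),
take a sequence as in Theorem~\ref{mik}. Break each step into blow-ups or
blow-downs along connected centers, and apply part (1) to each of them. The
induction is complete once Claim~\ref{twist} is proved.

\section{Twisting the normal bundle}\label{twisting}

\subsection{}\label{setting}
Let $B$ and $S$ be centers in a manifold $M$, meeting along a tower $F$.
Assume that a neighborhood of $F$ is identified with the total space of a
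sum $X\oplus Y\oplus Z$ of nonzero split bundles on $F$. Assume also that
in this neighborhood
\[
B=\{y=0,\ z=0\}\quad,\quad S=\{x=0,\ z=0\}\quad.
\]
Thus $Z$ is the excess bundle of the intersection. The normal bundle of $B$
restricts to $Y\oplus Z$ on $F$, and that of $S$ restricts to $X\oplus Z$.
Let
\[
\Til B=\Bl_FB\subseteq\Bl_SM\quad,\quad\Til S=\Bl_FS\subseteq\Bl_BM
\]
be the proper transforms.

\begin{lemma}\label{normal}
Assume that the normal bundle of $B$ is a direct sum $N_1\oplus N_2$, with
$N_1|_F=Y$. Then the normal bundle of $\Til B$ is
$N_1\oplus(N_2\otimes\cO(D))$, where $D\subseteq\Til B$ is the exceptional
divisor. The same holds with $(B,Y)$ replaced by $(S,X)$.
\end{lemma}

\begin{proof}
The differential of $\Bl_SM\to M$ maps the normal bundle of $\Til B$ to
$N_1\oplus N_2$, isomorphically off $D$. Near $D$ we have
$(x,z)=e(x',z'')$ with $x'\ne0$, and we may normalize $x'$ locally to have
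length~$1$. Then $e$ is a local equation of $D$ in
$\Til B=\{y=0,\ z''=0\}$, and the map on normal bundles is
\[
(y,z'')\mapsto(y,ez'')\quad.
\]
So it identifies the smooth sections of the normal bundle of $\Til B$ with
those sections of $N_1\oplus N_2$ whose values along $D$ lie in $Y$. These
are the sections whose $N_2$-component vanishes on $D$. They form the sheaf
of sections of $N_1\oplus(N_2\otimes\cO(D)^{-1})$, and
$\cO(D)^{-1}\cong\cO(D)$. The last assertion follows by symmetry.
\end{proof}

\subsection{}
The order in which the two centers are blown up matters only up to a flip.

\begin{lemma}\label{order}
In the situation of \S\ref{setting},
\[
\Bl_{\Til B}\Bl_SM\sim\Bl_{\Til S}\Bl_BM\quad.
\]
\end{lemma}

\begin{proof}
The two manifolds agree over the complement of $F$, where $B$ and $S$ are
disjoint. Over the neighborhood $X\oplus Y\oplus Z$, the first is obtained
by putting $(x,z)=e(x',z'')$ and then $(y,z'')=f(y',z')$. The second is
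obtained by the symmetric substitutions. In both cases
\[
x=ex'\quad,\quad y=fy'\quad,\quad z=efz'\quad,
\]
and we divide by the action of $(\Rbb^*)^2$ given by
\[
(s,t)\cdot(x',y',z',e,f)=(sx',\,ty',\,stz',\,s^{-1}e,\,t^{-1}f)\quad.
\]
The two manifolds differ only in the open set that is divided. It is
\begin{align*}
\{(y',z')\ne0,\ (x',fz')\ne0\}&\qquad\text{for $\Bl_{\Til B}\Bl_SM$,}\\
\{(x',z')\ne0,\ (y',ez')\ne0\}&\qquad\text{for $\Bl_{\Til S}\Bl_BM$.}
\end{align*}
Where $z'=0$, both conditions say that $x'\ne0$ and $y'\ne0$. Where
$z'\ne0$, they say that $(x',f)\ne0$ and that $(y',e)\ne0$, respectively.

On the locus $z'\ne0$, divide first by the subgroup $\{(1,t)\}$. The
quotient is a vector bundle over the tower $P(Z)$, with base point $[z']$.
Its fiber coordinates are
\begin{align*}
w_+&=(x',fz')\in W_+:=X\oplus\cO(-1)\quad,\\
w_-&=(z'\mapsto y',\ e)\in W_-:=\Hom(\cO(-1),Y)\oplus\Rbb\quad.
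\end{align*}
The remaining factor acts by $(w_+,w_-)\mapsto(sw_+,s^{-1}w_-)$, and the
two conditions become $w_+\ne0$ and $w_-\ne0$. The bundles $W_\pm$ are
split. So the second manifold is the flip of the first, in the sense of
\S\ref{flips}.
\end{proof}

\subsection{Proof of Claim~\ref{twist}}
If $N'=0$, take $M_1=M$. Otherwise let $M'=\Bl_FM$, and write $L=\cO(F)$,
$\lambda=L|_F$. As $F$ is a hypersurface in $B$, the proper transform of
$B$ in $M'$ is a copy of $B$. By Lemma~\ref{nested} it has normal bundle
\begin{equation*}
\tag{3}
(N'\otimes L)\oplus(N''\otimes L)\quad,
\end{equation*}
and it is removable in $M'$ if and only if $B$ is removable in $M$. If
$N''=0$, take $M_1=M'$. From now on, assume that $N'$ and $N''$ are both
nonzero.

Identify a neighborhood of $B$ in $M$ with $N'\oplus N''$, and a
neighborhood of $F$ in $B$ with $\lambda$. This identifies a neighborhood
of $F$ in $M$ with the bundle $\lambda\oplus N'\oplus N''$ on $F$. Its
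inverse image in $M'$ is the total space of $\cO(-1)$ over
$P(\lambda\oplus N'\oplus N'')$. In it, $B$ is the union of the fibers over
the section $P(\lambda)=F$. Let
\[
S=P(\lambda\oplus N')\quad,
\]
viewed as a center in $M'$ contained in the exceptional divisor. It is a
tower, and its normal bundle is
\begin{equation*}
\tag{4}
\cO(-1)\oplus\Hom(\cO(-1),N'')\quad,
\end{equation*}
the first summand being the direction of the fibers. So $S$ is elementary.

We have $B\cap S=F$. The lines that are graphs over $\lambda$ form an
affine chart around $P(\lambda)$. Over this chart $M'$ is the total space
of $X\oplus Y\oplus Z$, where
\[
X=\lambda\quad,\quad Y=\Hom(\lambda,N')\quad,\quad Z=\Hom(\lambda,N'')\quad.
\]
Here $B=\{y=0,\ z=0\}$ and $S=\{x=0,\ z=0\}$, so we are in the situation of
\S\ref{setting}. On $F$, the first summand of (3) restricts to $Y$, and the
first summand of (4) restricts to $X$.

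Let $M_1=\Bl_SM'$. The proper transform $\Til B\subseteq M_1$ is again a
copy of $B$, with exceptional divisor $F$. By Lemma~\ref{normal} and (3),
its normal bundle is
\[
(N'\otimes L)\oplus(N''\otimes L\otimes L)\cong(N'\otimes L)\oplus N''\quad,
\]
as required.

It remains to compare removability. The proper transform
$\Til S=\Bl_FS\subseteq\Bl_BM'$ is a tower by (*). Its normal bundle is
split, by Lemma~\ref{normal} and (4). So both $S$ and $\Til S$ are
elementary, and Lemma~\ref{order} gives
\[
M'\sim M_1\quad,\quad
\Bl_BM'\sim\Bl_{\Til S}\Bl_BM'\sim\Bl_{\Til B}M_1\quad.
\]
Hence $B$ is removable in $M'$ if and only if it is removable in $M_1$.
This proves Claim~\ref{twist}, and with it Lemma~\ref{splitlem} and
Theorem~\ref{main}.\hfill\qed

\begin{thebibliography}{Com14}

\bibitem[AK91]{AK}
S.~Akbulut and H.~King,
\emph{Rational structures on $3$-manifolds},
Pacific J. Math. \textbf{150} (1991), 201--214.

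\bibitem[Alu10]{Alu}
P.~Aluffi,
\emph{Chern classes of blow-ups},
Math. Proc. Cambridge Philos. Soc. \textbf{148} (2010), 227--242.

\bibitem[BM92]{BM}
R.~Benedetti and A.~Marin,
\emph{D\'echirures de vari\'et\'es de dimension trois et la conjecture de
Nash de rationalit\'e en dimension trois},
Comment. Math. Helv. \textbf{67} (1992), 514--545.

\bibitem[Com14]{Com}
A.~Comessatti,
\emph{Sulla connessione delle superficie razionali reali},
Ann. Mat. Pura Appl. \textbf{23} (1914), 215--283.

\bibitem[Ful84]{Ful}
W.~Fulton,
\emph{Intersection theory},
Springer-Verlag, Berlin, 1984.

\bibitem[Hir62]{Hir}
H.~Hironaka,
\emph{An example of a non-K\"ahlerian complex-analytic deformation of
K\"ahlerian complex structures},
Ann. of Math. (2) \textbf{75} (1962), 190--208.

\bibitem[Kle69]{Kle}
S.~L.~Kleiman,
\emph{Geometry on Grassmannians and applications to splitting bundles and
smoothing cycles},
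Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{36} (1969), 281--297.

\bibitem[Kol98]{Kol1}
J.~Koll\'ar,
\emph{The Nash conjecture for threefolds},
Electron. Res. Announc. Amer. Math. Soc. \textbf{4} (1998), 63--73.

\bibitem[Kol02]{Kol2}
J.~Koll\'ar,
\emph{The Nash conjecture for nonprojective threefolds},
Contemp. Math. \textbf{312}, Amer. Math. Soc., 2002, 137--152.

\bibitem[Mik97]{Mik}
G.~Mikhalkin,
\emph{Blowup equivalence of smooth closed manifolds},
Topology \textbf{36} (1997), 287--299.

\bibitem[Nas52]{Nash}
J.~Nash,
\emph{Real algebraic manifolds},
Ann. of Math. (2) \textbf{56} (1952), 405--421.

\bibitem[Tho54]{Thom}
R.~Thom,
\emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables},
Comment. Math. Helv. \textbf{28} (1954), 17--86.

\end{thebibliography}

\end{document}
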